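\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ini}{{\rm in}_\prec}
\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title[The sagbi basis of the quantum Grassmannian]
{The sagbi basis of the quantum Grassmannian via row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile and Sturmfels proved that the coefficients of the maximal minors
of a generic matrix of polynomials form a sagbi basis.
We give a short proof, valid over any field, which uses no relations
among the minors.
Invariance under one elementary row operation forces a ballot condition
on two rows of an initial monomial.
These conditions, for the cyclically adjacent pairs of rows, say that
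the monomial factors as required.
The straightening law and the quadratic Gr\"obner basis for the quantum
Grassmannian follow, as does the first fundamental theorem for vector
invariants of $SL_p(k[t])$.
\end{abstract}
\maketitle

\section{Statement of the main result}

Fix a field $k$ and integers $m,p\geq 1$, and put $N=m+p$.
Consider the $p\times N$-matrix $\M(t)$ of generic power series
$$
  x_{i,j}^{(0)}\ +\ x_{i,j}^{(1)}\,t\ +\ x_{i,j}^{(2)}\,t^2\ +\ \cdots,
$$
and let $R$ be the polynomial ring over $k$ in all their coefficients.
We order the variables $x_{i,j}^{(l)}$ first by $l$, then by $i$, then
by $j$, and we give $R$ the degree reverse lexicographic order $\prec$.
Thus, of two monomials of equal degree, the larger one has the smaller
exponent at the least variable where they differ.
A family in $R$ is a {\it sagbi basis} if, for each $f\neq 0$ in the
algebra it generates, the initial monomial $\ini(f)$ is a product of
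initial monomials of members of the family.

Let $\C$ be the set of symbols $\alpha^{(a)}$, where $a\geq 0$ and
$\alpha=\{\alpha_1<\cdots<\alpha_p\}\subset\{1,\ldots,N\}$.
As in~\cite{SS}, it is partially ordered by
$$
  \alpha^{(a)}\leq\beta^{(b)}\quad\Longleftrightarrow\quad
  a\leq b\ \mbox{ and }\ \alpha_h\leq\beta_{h+b-a}\
  \mbox{ for }1\leq h\leq p-b+a.
$$
Define a homomorphism $\Phi:k[\C]\to R$ by letting $\Phi(\alpha^{(a)})$
be the coefficient of $t^a$ in the minor of $\M(t)$ with column set
$\alpha$.
Here is an example for $p=2$, with the initial monomial underlined:
$$
  \Phi(13^{(1)})\ =\
  \underline{x_{1,1}^{(1)}x_{2,3}^{(0)}}-x_{1,3}^{(1)}x_{2,1}^{(0)}
  -x_{1,3}^{(0)}x_{2,1}^{(1)}+x_{1,1}^{(0)}x_{2,3}^{(1)}.
$$

For $q\geq 0$, let $\C^q$ consist of the $\alpha^{(a)}$ with $a\leq q$.
Truncate row $i$ of $\M(t)$ after degree $\lfloor(q+p-i)/p\rfloor$, and
call the result $\M_q(t)$.
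These $p$ degrees are as equal as possible and their sum is $q$.
Using $\M_q(t)$ in place of $\M(t)$ gives a homomorphism
$\varphi_q:k[\C^q]\to R$.
When $q=np$, the matrix $\M_q(t)$ is the generic matrix of polynomials
of degree $n$.

\begin{thm}[Sottile--Sturmfels~\cite{SS}]\label{thm:sagbi}
For every $q\geq 0$, the polynomials $\varphi_q(J)$ with $J\in\C^q$ are
a sagbi basis for the order $\prec$.
\end{thm}

The poset $\C^q$ is a distributive lattice.
Choose a linear extension of it, and give $k[\C^q]$ the corresponding
degree reverse lexicographic order.

\begin{thm}[Sottile--Sturmfels~\cite{SS}]\label{thm:gb}
The reduced Gr\"obner basis of $\,\ker\varphi_q$ has one element for each
incomparable pair $I,J\in\C^q$.
This element has initial monomial $I\cdot J$ and is of the form
$$
  I\cdot J\ -\ (I\wedge J)\cdot(I\vee J)\ -
  \sum_{V<I\wedge J,\ \,W>I\vee J} c_{V,W}\,V\cdot W,
  \qquad c_{V,W}\in k.
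$$
\end{thm}

The statements in~\cite{SS} keep entries of degree $n$ even when $q<np$.
Taken literally, this makes the sagbi property fail in general, which is
why we truncate the rows.
The truncated matrix gives the ring intended in~\cite{SS}, as explained
in Section~3.
Proposition~\ref{prop:literal} settles every case of the literal
statement.

Sottile and Sturmfels first construct quadratic relations, by a double
induction over skew Schubert varieties which draws on the ideals of
Schubert varieties in a larger Grassmannian.
They then apply Hibi's theorem and the lifting criterion for sagbi bases.
Later treatments of the algebra ${\rm image}(\Phi)$ also begin with
relations.
Feigin and Makedonskyi~\cite{FM} found explicit ones and proved their
completeness in characteristic zero using Weyl modules.
Makedonskyi~\cite{Ma} simplified that proof, and Linshaw and
Song~\cite{LS} gave a straightening procedure in all characteristics.
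Feigin, Makhlin, and Popkovich~\cite{FMP} quote
Theorem~\ref{thm:sagbi} from~\cite{SS} and go on to construct a second
toric degeneration.

We prove Theorem~\ref{thm:sagbi} from the definition of a sagbi basis,
and neither that proof nor the proof of Theorem~\ref{thm:gb} relies on a
cited result.
The maximal minors do not change when a multiple of row $i$ is added to
row $i+1$, or when a multiple of $t$ times row $p$ is added to row $1$.
Our observation is that the last operation interacts with $\prec$ exactly
as the others do, and that these $p$ operations, taken one at a time,
already determine the initial algebra.
The theorem thereby reduces to an elementary fact about two rows,
Lemma~\ref{lem:two}.

The study of vector invariants through their initial monomials is not
new; see Richman~\cite{Ri}.
We claim no novelty for the classical case $q=0$
\cite[Theorem~3.2.9]{St}, or for the statement of Lemma~\ref{lem:two}.
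The invariants in that lemma are described in~\cite{DML} in
characteristic zero, and a similar ballot condition occurs in the work of
Campbell, Shank, and Wehlau~\cite{CSW} on modular invariants.

Section~2 identifies the initial monomials of the generators, and
Section~3 introduces the specializations of $\M(t)$ that we need.
Both theorems are proved in Section~4.
Section~5 collects some consequences.

\section{Initial monomials and the distributive lattice}

We list the coefficients in each row of $\M(t)$ in a single sequence.
For $u=lN+j$ with $1\leq j\leq N$, put $x_{i,u}:=x_{i,j}^{(l)}$.
We call $u$ the {\it position}, $l$ its {\it level}, and $j$ its
{\it residue}.
It is convenient to number the rows cyclically by setting
$$
  x_{p+1,u}\ :=\ x_{1,u+N}\qquad(u\geq 1).
$$
With this convention the order on the variables satisfies
\begin{equation}\label{eq:order}
  x_{i,u}<x_{i,u+1}\quad\mbox{and}\quad x_{i,u}<x_{i+1,u}
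  \qquad\mbox{for }1\leq i\leq p,\ u\geq 1.
\end{equation}

For a sequence $U=(u_1,\ldots,u_p)$ of positive integers, put
$$
  x_U:=x_{1,u_1}\cdots x_{p,u_p},\qquad |U|:=u_1+\cdots+u_p,\qquad
  u_{p+1}:=u_1-N.
$$
We compare sequences componentwise, and we call $U$ {\it admissible} if
$$
  u_1\ >\ u_2\ >\ \cdots\ >\ u_p\ >\ u_{p+1}.
$$
Lemma~\ref{lem:lattice} and part~(a) of Lemma~\ref{lem:initial} come from
\cite[Section~2]{SS}; we include proofs.

\begin{lemma}\label{lem:lattice}
Extend each $\alpha$ to an increasing sequence
$(\alpha_h)_{h\in{\mathbb Z}}$ by the rule $\alpha_{h+p}=\alpha_h+N$.
Then $\alpha^{(a)}\mapsto(\alpha_{a+p},\ldots,\alpha_{a+1})$ is an
isomorphism from $\C$ to the poset of admissible sequences.
\end{lemma}

\noindent{\bf Proof. }
The image of $\alpha^{(a)}$ is admissible and its residues form the set
$\alpha$.
Its $i$th entry has level $\lfloor(a+p-i)/p\rfloor$, and these levels sum
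to $a$.
So the map is injective.
An admissible $U$ has $p$ distinct residues, which form a set $\alpha$.
Its entries are then the $p$ terms of $(\alpha_h)$ in the interval
$(u_1-N,u_1]$.
These terms are consecutive and positive, so the map is surjective.

By periodicity, the image of $\alpha^{(a)}$ is at most that of
$\beta^{(b)}$ if and only if $\alpha_h\leq\beta_{h+b-a}$ for
$1\leq h\leq p$.
The case $h=1$ forces $a\leq b$, since $\beta_0\leq 0$.
The cases $h>p-b+a$ are automatic, since $\alpha_p<\beta_{p+1}$.
\QED

We identify $\C$ with the set of admissible sequences.
This set is closed under componentwise minimum and maximum, so it is a
distributive lattice, and
\begin{equation}\label{eq:meet}
  x_I\,x_J\ =\ x_{I\wedge J}\,x_{I\vee J}.
\end{equation}
The formula for the levels shows that if $I$ and $J$ have superscripts
$a$ and $b$, then $I\wedge J$ and $I\vee J$ have superscripts $\min(a,b)$
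and $\max(a,b)$.
In particular $\C^q$ is a sublattice.
For example, when $m=p=3$, the elements $156^{(1)}=(7,6,5)$ and
$234^{(2)}=(9,8,4)$ have meet $(7,6,4)=146^{(1)}$ and join
$(9,8,5)=235^{(2)}$.

\begin{lemma}\label{lem:initial}
Let $J=\alpha^{(a)}\in\C$.
\begin{enumerate}
\item[(a)] The initial monomial of $\Phi(J)$ is $x_J$.
  Its coefficient is a sign $\epsilon_a$ which does not depend on
  $\alpha$.
\item[(b)] Let $V,W\in\C$.
  If a monomial $x_U$ of $\Phi(J)$ satisfies $V\leq U\leq W$, then
  $V\leq J\leq W$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof. }
The monomials of $\Phi(J)$ are the $x_U$ such that $|U|=|J|$ and the
residues of $U$ are a permutation of $\alpha$.
The coefficient of $x_U$ is the sign of that permutation.
By Lemma~\ref{lem:lattice}, the only admissible such $U$ is $J$, and its
permutation $i\mapsto a+1-i \pmod p$ does not depend on $\alpha$.

If $U$ is not admissible, then $u_i<u_{i+1}$ for some $i\leq p$, because
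the residues are distinct.
Replace the factor $x_{i,u_i}x_{i+1,u_{i+1}}$ of $x_U$ by
$x_{i,u_{i+1}}x_{i+1,u_i}$.
The result is another monomial of $\Phi(J)$.
It is larger, since $x_{i,u_i}$ is the least of these four variables
by~(\ref{eq:order}).
Repeated exchanges must therefore end at $x_J$, which proves~(a).
If $V\leq U\leq W$, then
$$
  v_{i+1}\ <\ v_i\ \leq\ u_i\ <\ u_{i+1}\ \leq\ w_{i+1}\ <\ w_i,
$$
so each exchange keeps $U$ between $V$ and $W$.
This proves~(b).
\QED

A monomial $T=J_1\cdots J_d$ of $k[\C]$ is {\it standard} if its factors
can be ordered so that $J_1\geq\cdots\geq J_d$.
In that case the monomial
$$
  x_T\ :=\ x_{J_1}\cdots x_{J_d}\ =\ \ini\Phi(T)
$$
determines $T$: the $i$th entry of $J_h$ is the $h$th largest position
occurring in row $i$ of $x_T$, counted with multiplicity.

\section{The quantum Grassmannian and its Schubert varieties}

A {\it specialization} is a homomorphism $\rho:R\to R$ which sends some
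variables to zero and fixes the others.
We say that $\rho$ has {\it support} $P\subset\C$ if
$$
  \rho(x_J)=x_J\ \mbox{ for }J\in P
  \qquad\mbox{and}\qquad
  \rho\Phi(J)=0\ \mbox{ for }J\notin P.
$$
For $V\leq W$ in $\C$, let $\rho_{V,W}$ be the specialization which keeps
$x_{i,u}$ exactly when $v_i\leq u\leq w_i$.
It produces the matrices used in \cite[Section~3]{SS} to parameterize
skew Schubert varieties.

\begin{lemma}\label{lem:support}
The truncation of $\M(t)$ to $\M_q(t)$ has support $\C^q$, and
$\rho_{V,W}$ has as support the interval $[V,W]$.
\end{lemma}

\noindent{\bf Proof. }
The maximal minors of $\M_q(t)$ have degree at most $q$.
If $J=\alpha^{(a)}$ with $a\leq q$, then the variable of $x_J$ in row $i$
has level $\lfloor(a+p-i)/p\rfloor$, so it survives the truncation.
This proves the first claim.
The second follows from Lemma~\ref{lem:initial}(b).
\QED

The next statement therefore contains Theorem~\ref{thm:sagbi}.
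It will be proved in Section~4.

\begin{prop}\label{prop:special}
Let $\rho$ be a specialization with support $P$.
\begin{enumerate}
\item[(a)] The polynomials $\rho\Phi(T)$, for the standard monomials $T$
  in $k[P]$, are a vector space basis of $\,{\rm image}(\rho\Phi)$.
\item[(b)] The polynomials $\rho\Phi(J)$ with $J\in P$ are a sagbi basis.
\item[(c)] The kernel of $\rho\Phi$ is generated by $\ker\Phi$ and the
  variables outside $P$.
\end{enumerate}
\end{prop}

Here is the geometric meaning, which the proofs do not use.
The {\it quantum Grassmannian} $K^q_{p,m}$ is the closure, in its
Pl\"ucker embedding, of the space of degree $q$ maps from
${\mathbb P}^1$ to the Grassmannian of $p$-planes in $k^N$.
The coordinate ring of $K^{np}_{p,m}$ is ${\rm image}(\varphi_{np})$.
Setting the coordinates outside $P\subset\C^{np}$ to zero cuts out
$K^q_{p,m}$ when $P=\C^q$, and a {\it skew quantum Schubert variety} when
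$P$ is an interval \cite[Section~3]{SS}.
By part~(c), the corresponding quotient of ${\rm image}(\varphi_{np})$ is
the domain ${\rm image}(\rho\Phi)$.
Hence ${\rm image}(\varphi_q)$ is the coordinate ring of $K^q_{p,m}$ for
every $q$.
For intervals we recover \cite[Proposition~9]{SS}.

\section{Initial monomials of invariants}

Let $c$ be a new indeterminate.
For $p\geq 2$ and $1\leq i\leq p$, consider the substitution
$$
  E_i\ :\quad x_{i+1,u}\ \longmapsto\ x_{i+1,u}+c\,x_{i,u}
  \qquad\mbox{for all }u\geq 1,
$$
which fixes the remaining variables.
For $i<p$ it adds $c$ times row $i$ of $\M(t)$ to row $i+1$, and $E_p$
adds $ct$ times row $p$ to row $1$.
Call $f\in R$ an {\it invariant} if each of its monomials has the same
degree in all $p$ rows and $f$ is fixed by every $E_i$.
For $p=1$ there is no condition.
The invariants form an algebra.
It contains ${\rm image}(\Phi)$, because a maximal minor is linear in
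each row and is unchanged by these row operations.

\begin{thm}\label{thm:inv}
The initial monomial of a non-zero invariant is $x_T$ for some standard
monomial $T$.
\end{thm}

We first examine a single substitution.
Write $y=(y_1,\ldots,y_r)$ and $z=(z_1,\ldots,z_r)$.

\begin{lemma}\label{lem:two}
Let $g\in k[y,z]$ be non-zero, with $g(y,z+cy)=g(y,z)$.
Let $\prod_u y_u^{a_u}z_u^{b_u}$ be its initial monomial for a degree
reverse lexicographic order in which $y_u<y_{u+1}$ and $y_u<z_u$.
Then
$$
  \sum_{u\geq s}b_u\ \leq\ \sum_{u>s}a_u\qquad\mbox{for all }s\geq 1.
$$
\end{lemma}

\noindent{\bf Proof. }
The substitution preserves the degree in each pair $(y_u,z_u)$.
It also preserves the degree in $z$, if $c$ is counted as a $z$-variable.
Passing to the component which contains the initial monomial, we may
assume that $g$ is homogeneous in each pair and in $z$, hence also
in~$y$.

As $y_1$ is the least variable, $y_1^{a_1}$ divides $g$.
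The quotient $G=g/y_1^{a_1}$ again satisfies $G(y,z)=G(y,z+cy)$.
It has degree $A=a_2+\cdots+a_r$ in $y$ and degree $B=b_1+\cdots+b_r$
in~$z$.
In this identity replace $y$ by $y+\tau z$ and $c$ by $-1/\tau$, where
$\tau$ is an indeterminate:
$$
  G(y+\tau z,\,z)\ =\ G(y+\tau z,\,-y/\tau)\ =\
  (-\tau)^{-B}\,G(y+\tau z,\,y).
$$
On the left, the coefficient of $\tau^0$ is $G(y,z)\neq 0$.
On the right, every exponent of $\tau$ is at most $A-B$.
Hence $B\leq A$, which is the case $s=1$.

Setting $y_1=0$ in $G$ gives $z_1^{b_1}g'$, where $g'$ involves neither
$y_1$ nor $z_1$.
The polynomial $g'$ is fixed by the substitution and has initial monomial
$\prod_{u\geq 2}y_u^{a_u}z_u^{b_u}$.
The cases $s\geq 2$ follow by induction on $r$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:inv}. }
Let $f\neq 0$ be an invariant, and let $u_{i,1}\geq\cdots\geq u_{i,d}$ be
the positions occurring in row $i$ of $\ini(f)$, with multiplicity.
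Put $J_h=(u_{1,h},\ldots,u_{p,h})$.
Then $J_1\geq\cdots\geq J_d$ and $\ini(f)=x_{J_1}\cdots x_{J_d}$.
It remains to show that each $J_h$ is admissible, that is,
$$
  u_{i,h}\ >\ u_{i+1,h}\quad\mbox{for }1\leq i\leq p,
  \qquad\mbox{where }u_{p+1,h}=u_{1,h}-N.
$$

Fix $i$ and $h$, and put $s=u_{i+1,h}$.
We may assume $p\geq 2$ and $s\geq 1$, as the inequality is trivial
otherwise.
Set $y_u=x_{i,u}$ and $z_u=x_{i+1,u}$.
Write $\ini(f)=\mu\nu$, where $\nu$ is a monomial in $y,z$ and $\mu$ is a
monomial in the other variables.
Let $g\in k[y,z]$ be the coefficient of $\mu$ in $f$.
Then $g$ is fixed by $E_i$ and $\ini(g)=\nu$.
By~(\ref{eq:order}), Lemma~\ref{lem:two} applies to $g$.
Since $\nu$ has at least $h$ factors $z_u$ with $u\geq s$, it has at
least $h$ factors $y_u$ with $u>s$.
Thus $u_{i,h}>s$.
\QED

The array $(u_{i,h})$ is a semistandard tableau on a cylinder, a variant
of the cylindric partitions of Gessel and Krattenthaler~\cite{GK}.
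As an example, let $m=p=2$ and let $f$ be the determinant of the
$4\times 4$-matrix formed by the coefficients of $t^0$ and $t^1$ in the
two rows of $\M(t)$.
This is an invariant with $\ini(f)=x_{1,6}\,x_{1,4}\,x_{2,5}\,x_{2,3}$,
and the proof finds $J_1=(6,5)=12^{(2)}$ and $J_2=(4,3)=34^{(0)}$.

\begin{cor}\label{cor:basis}
The polynomials $\Phi(T)$ with $T$ standard are a basis of the algebra of
invariants.
In particular, this algebra equals ${\rm image}(\Phi)$.
\end{cor}

\noindent{\bf Proof. }
They are independent because their initial monomials are distinct.
By Theorem~\ref{thm:inv}, we can cancel the initial term of a non-zero
invariant $f$ by subtracting a multiple of some $\Phi(T)$, and then
repeat.
To see that this stops, give $x_{i,u}$ the {\it weight} $u$, for
$1\leq i\leq p$.
Each $\Phi(J)$ is homogeneous of weight $|J|$, so we never exceed the
largest weight occurring in $f$.
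There are only finitely many monomials of bounded weight.
\QED

\noindent
{\bf Proof of Proposition~\ref{prop:special} and
Theorem~\ref{thm:sagbi}. }
Let $T$ be standard.
If $T$ has a factor outside $P$, then $\rho\Phi(T)=0$.
Otherwise $\rho$ fixes $x_T$, so $\ini\rho\Phi(T)=x_T$.
The polynomials in~(a) therefore span, by Corollary~\ref{cor:basis}, and
have distinct initial monomials.
This proves~(a).
It also shows that each non-zero element of ${\rm image}(\rho\Phi)$ has
initial monomial $x_T$ with $T\in k[P]$, which is~(b).
The ideal named in~(c) lies in $\ker\rho\Phi$, and the standard monomials
in $k[P]$ span the quotient by it, so~(c) follows from~(a).
By Lemma~\ref{lem:support}, Theorem~\ref{thm:sagbi} is a special case
of~(b).
\QED

The shape of the straightening law now follows by restricting to
intervals, a familiar device in standard monomial theory
(compare~\cite{GL}).
\medskip

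\noindent{\bf Proof of Theorem~\ref{thm:gb}. }
Let $I,J\in\C^q$ be incomparable, with superscripts $a$ and $b$.
By Corollary~\ref{cor:basis} and homogeneity,
\begin{equation}\label{eq:straighten}
  \Phi(I\cdot J)\ =\ \sum c_{V,W}\,\Phi(V\cdot W),
\end{equation}
where the sum is over $V\leq W$ in $\C$ with $|V|+|W|=|I|+|J|$.
By~(\ref{eq:meet}) and Lemma~\ref{lem:initial}(a), both $\Phi(I\cdot J)$
and $\Phi\bigl((I\wedge J)\cdot(I\vee J)\bigr)$ have initial term
$\epsilon_a\epsilon_b\,x_Ix_J$.
The summands in~(\ref{eq:straighten}) have distinct initial monomials, so
$c_{I\wedge J,\,I\vee J}=1$.

Suppose $c_{V,W}\neq 0$, and apply $\rho_{V,W}$ to~(\ref{eq:straighten}).
By Proposition~\ref{prop:special}(a), the right side remains non-zero.
So $I$ and $J$ lie in the support $[V,W]$, that is, $V\leq I\wedge J$ and
$I\vee J\leq W$.
Since $|V|+|W|=|I\wedge J|+|I\vee J|$, these two inequalities are both
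equalities or both strict.

Truncating to $\M_q(t)$ deletes the terms of~(\ref{eq:straighten}) with
$W\notin\C^q$ and leaves an element of $\ker\varphi_q$ of the stated
form.
Its initial monomial is $I\cdot J$, because each other monomial has a
factor less than both $I$ and $J$.
Every non-standard monomial of $k[\C^q]$ is divisible by such a product
$I\cdot J$, and the standard ones are independent modulo
$\ker\varphi_q$.
Hence these quadrics are a Gr\"obner basis.
It is reduced because their non-initial monomials are standard.
\QED

\section{Applications and further questions}

Proposition~\ref{prop:special} and Theorem~\ref{thm:gb} show that
${\rm image}(\varphi_q)$ is an algebra with straightening law on $\C^q$.
Its Hilbert function counts multichains, so the degree of $K^q_{p,m}$
counts maximal chains, a theorem of Ravi, Rosenthal, and
Wang~\cite{RRW}.
These statements and Theorem~\ref{thm:gb} hold for any interval $[V,W]$
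as well: use $\rho_{V,W}$ instead of the truncation in the last paragraph
of the proof above.

Our argument also gives the first fundamental theorem of Linshaw and
Song~\cite{LS} in the case where there are vectors but no covectors.

\begin{cor}
Let $k$ be infinite, and let $SL_p(k[t])$ act on $R$ through left
multiplication on $\M(t)$.
Its fixed ring is ${\rm image}(\Phi)$.
\end{cor}

\noindent{\bf Proof. }
The group fixes the maximal minors.
Conversely, let $f$ be fixed.
The constant diagonal matrices force each monomial of $f$ to have equal
degrees in all rows.
Also $E_i$ fixes $f$ for every value $c\in k$, hence identically in $c$.
Now apply Corollary~\ref{cor:basis}.
\QED

We return to the literal reading of \cite[Theorem~1]{SS}, in which the
poset is truncated but the entries of the matrix keep degree $n$.

\begin{prop}\label{prop:literal}
Let $0\leq q\leq np$.
The polynomials $\varphi_{np}(J)$ with $J\in\C^q$ are a sagbi basis if
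and only if $q\in\{0,np\}$ or $\min(m,p)=1$.
\end{prop}

\noindent{\bf Proof. }
For $q\in\{0,np\}$ they equal the $\varphi_q(J)$, and
Theorem~\ref{thm:sagbi} applies.
If $\min(m,p)=1$, then $\C$ is a chain.
All monomials are then standard, so distinct products of generators have
distinct initial monomials, and the sagbi property follows.

Now let $m,p\geq 2$ and $0<q<np$, and suppose that these polynomials are
a sagbi basis.
By Proposition~\ref{prop:special}, each non-zero element of the algebra
they generate has initial monomial $x_T$ with $T$ standard.
By assumption $x_T$ involves only variables of $\M_q(t)$, so
$T\in k[\C^q]$.
Cancelling initial terms as in Corollary~\ref{cor:basis}, we find that
the algebra is spanned by the images of the standard monomials in
$k[\C^q]$.

Write $ij$ for the set $\{i,j\}\cup\{5,\ldots,p+2\}$, and put
$$
  Q_{a,b}\ :=\ 12^{(a)}34^{(b)}-13^{(a)}24^{(b)}+14^{(a)}23^{(b)}.
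$$
The coefficient of $t^{2q}$ in the three-term Pl\"ucker relation gives
$$
  \varphi_{np}(Q_{q,q})\ =\ -\sum\varphi_{np}(Q_{a,b}),
$$
summed over $0\leq a,b\leq np$ with $a+b=2q$ and $a\neq b$.
The monomials in these $Q_{a,b}$ are distinct, and they are standard
because $|a-b|\geq 2$.
One of them is $12^{(q-1)}34^{(q+1)}$, which is not in $k[\C^q]$.
This contradicts the independence in Proposition~\ref{prop:special}(a).
\QED

Our proof gives no closed formula for the coefficients $c_{V,W}$;
explicit relations of a different form are found in~\cite{FM,LS}.
It also depends on~(\ref{eq:order}), and so does not apply as it stands
to the second degeneration in~\cite{FMP}.
It would be interesting to know whether that initial algebra, or one for
rational curves in a flag variety, can likewise be determined two rows at
a time.

\end{document}
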